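\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[A short proof of Chowla's conjecture in characteristic 2]
{A short proof of Chowla's conjecture for polynomials over a large finite field of characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carmon's bound for the autocorrelation of the M\"obius function over a finite field of characteristic 2, and show that the second term of the bound can be dropped.
\end{abstract}
\maketitle

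\section{Introduction}

Write $M_n$ for the set of the $q^n$ monic polynomials of degree $n$ in $\fq[x]$. For $F\in M_n$, the M\"obius function $\mu(F)$ equals $(-1)^s$ when $F$ is a product of $s$ distinct monic irreducibles, and vanishes when $F$ has a repeated factor. Given distinct $\alpha_1,\dots,\alpha_r\in\fq[x]$ of degree less than $n$, and exponents $\epsilon_i\in\{1,2\}$ of which at least one is odd, the function field form of Chowla's conjecture asks for cancellation in
\begin{equation}
C(\alpha_1,\dots,\alpha_r;n):=\sum_{F\in M_n}\ \prod_{i=1}^r\mu(F+\alpha_i)^{\epsilon_i}.
\end{equation}

In \cite{CR}, Carmon and Rudnick obtained such cancellation as $q\to\infty$ through odd values. In \cite{Carmon}, Carmon treated even $q$, proving for $r>1$ and $n>2$ that
\begin{equation}\label{carmon}
|C(\alpha_1,\dots,\alpha_r;n)|\le rnq^{n-\frac12}+\tfrac34(r+3)n^2q^{n-1}.
\end{equation}
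He uses Berlekamp's discriminant \cite{Berlekamp} to turn the sum over the constant term of $F$ into an additive character sum, and covers the degenerate sums by the zero sets of two kinds of resultants. Most of the work lies in bounding the degrees of these resultants and in showing that they are non-zero. For one kind this takes a dimension argument from \cite{CR}. For the other it takes a lift to characteristic 0 and a computation of discriminants modulo 8, separately for odd and even $n$.

Entin \cite{Entin1,Entin2} has since proved much more general equidistribution theorems, with error terms of the same order in $q$ but with unspecified constants. In \cite{Entin2} these come from a monodromy computation and the Chebotarev theorem for varieties. That theorem was made explicit in \cite{Shpilka}, with constants that grow at least exponentially in the dimension. We know of no earlier proof of \eqref{carmon} itself other than Carmon's.

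Here we give a short proof of the following slightly stronger statement.

\begin{thm}\label{main thm}
Let $q$ be even, $r>1$ and $n>2$. Let $\alpha_1,\dots,\alpha_r\in\fq[x]$ be distinct and of degree less than $n$, and let $\epsilon_1,\dots,\epsilon_r\in\{1,2\}$ be not all even. Then
\begin{equation}\label{main eq}
|C(\alpha_1,\dots,\alpha_r;n)|\le rnq^{n-\frac12}.
\end{equation}
\end{thm}

As in \cite{CR,Carmon}, we sum first over the constant term. We write this sum exactly as the error term in the point count of one curve, quadratic in one of its variables. A single double root of a single one of the $r$ polynomials forces the curve to be irreducible. Such a root is easy to arrange in characteristic 2: changing the coefficient of $x^2$ leaves all critical points in place, and moves the critical values at distinct points at distinct speeds. No resultant, discriminant or monodromy group is computed, and the parity of $n$ plays no part. The only deep input is Weil's theorem for curves, which \cite{Carmon} also uses.

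The ingredients have precedents. Splitting a determinant into two halves is Schur's device \cite{Schur}, and for one polynomial it gives the discriminant algebra (see \cite{BG}). That a lone double root yields a transposition is classical \cite[\S4.4]{Serre}. It is used in all characteristics in \cite{BBR}, and for several polynomials at once in \cite{Entin2}, which is the closest earlier work to Proposition~\ref{irreducible} below. Geyer \cite{Geyer} separates critical values by varying a coefficient, and families with a fixed derivative are central to \cite{CCG,SS}. Our contribution is to combine these ideas so that the exceptional set can be counted directly, by linear equations in one unknown.

\section{A substitute for Pellet's formula}

Throughout, $q$ is even, $k$ is an algebraic closure of $\fq$, and $N=r(n-1)$. After reordering the $\alpha_i$ and translating $F$, we may assume that $\epsilon_1=1$ and $\alpha_1=0$. Then $\alpha_2,\dots,\alpha_r$ are non-zero. For
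\begin{equation}\label{f}
f=x^n+a_{n-1}x^{n-1}+\dots+a_1x\in\fq[x]
\end{equation}
put $f_i=f+\alpha_i$, so that $f_1=f$, and
\begin{equation}
S(f)=\sum_{\tau\in\fq}\ \prod_{i=1}^r\mu(f_i+\tau)^{\epsilon_i}.
\end{equation}
Thus $C(\alpha_1,\dots,\alpha_r;n)$ is the sum of $S(f)$ over the $q^{n-1}$ polynomials \eqref{f}.

\subsection{Definition of the curve}
Take an $r\times n$ array of variables $X_{ij}$. An element $\sigma=(\sigma_1,\dots,\sigma_r)$ of $S_n^r$ acts on it by $X_{ij}\mapsto X_{i,\sigma_i(j)}$. Put $\chi(\sigma)=\prod_i\sgn(\sigma_i)^{\epsilon_i}$, and define two polynomials over $\FF_2$ by
\begin{equation}
Y_\pm=\sum_{\chi(\sigma)=\pm1}\ \prod_{i=1}^r\prod_{j=1}^n X_{i,\sigma_i(j)}^{\,j-1}.
\end{equation}
They are homogeneous of degree $nN/2$. An element $\sigma$ fixes both if $\chi(\sigma)=1$, and interchanges them if $\chi(\sigma)=-1$. Since signs disappear modulo 2, their sum is a product of Vandermonde determinants:
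\begin{equation}\label{vandermonde}
Y_++Y_-=\prod_{i=1}^r\prod_{j<l}(X_{ij}+X_{il}).
\end{equation}

Both $Y_++Y_-$ and $Y_+Y_-$ are invariant under $S_n^r$, so they are polynomials in the elementary symmetric functions $e_{i1},\dots,e_{in}$ of the rows. Substitute for $e_{ij}$ the coefficient of $x^{n-j}$ in $f_i(x)+t$, and call the results $Q(t)$ and $P(t)$ respectively. The variable $t$ enters only through the $e_{in}$, which have degree $n$ in the $X_{ij}$. Hence
\begin{equation}\label{degrees}
\deg Q\le N/2,\qquad \deg P\le N.
\end{equation}
Our curve is the zero set of
\begin{equation}
H_f(t,y)=y^2+Q(t)y+P(t)\in\fq[t,y].
\end{equation}

Let $\tau$ lie in any algebraically closed field containing $\fq$. Fill the $i$-th row of the array with the roots of $f_i+\tau$, with multiplicity, and let $y_\pm$ be the resulting values of $Y_\pm$. By construction,
\begin{equation}\label{factor}
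H_f(\tau,y)=(y+y_+)(y+y_-),
\end{equation}
and by \eqref{vandermonde}, $y_+=y_-$ if and only if some $f_i+\tau$ has a multiple root.

\subsection{The M\"obius sum as a point count}

\begin{lem}\label{count}
The number of zeros of $H_f$ in $\fq^2$ is $q+\eta S(f)$, where $\eta=(-1)^{n\sum\epsilon_i}$.
\end{lem}

\begin{proof}
It is enough to show that for each $\tau\in\fq$, the number of distinct roots of $H_f(\tau,y)$ in $\fq$ is $1+\eta\prod_i\mu(f_i+\tau)^{\epsilon_i}$.

If some $f_i+\tau$ is not squarefree, the product vanishes. In this case \eqref{factor} has a single root, which lies in $\fq$ because $\fq$ is perfect.

Otherwise $y_+\ne y_-$. The Frobenius map acts on the roots of $f_i+\tau$ by a permutation $\sigma_i$ with one cycle for each irreducible factor, so $\sgn(\sigma_i)=(-1)^n\mu(f_i+\tau)$. Thus $\chi(\sigma)=\eta\prod_i\mu(f_i+\tau)^{\epsilon_i}$. Frobenius fixes or interchanges $y_+$ and $y_-$ according as $\chi(\sigma)$ is $1$ or $-1$, so exactly $1+\chi(\sigma)$ of them lie in $\fq$.
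\end{proof}

\section{Reduction to a count of bad polynomials}

\subsection{Weil's bound}
Our curve may be singular, so we quote Weil's theorem in the form given by Aubry and Perret \cite{AP}.

\begin{thm}\label{weil}
A geometrically integral projective curve $Z$ over $\fq$ of arithmetic genus $g$ satisfies $|\#Z(\fq)-q-1|\le 2gq^{1/2}$.
\end{thm}

\begin{cor}\label{line bound}
If $H_f$ is irreducible in $k[t,y]$, then $|S(f)|\le Nq^{1/2}$.
\end{cor}

\begin{proof}
Let $m=\lceil N/2\rceil$. We complete the curve $H_f=0$ in the usual hyperelliptic way, gluing it by $u=1/t$, $w=y/t^m$ to
\[
w^2+u^mQ(1/u)\,w+u^{2m}P(1/u)=0,
\]
which is a polynomial equation by \eqref{degrees}. This gives a finite flat double cover $\pi\colon Z\to\PP^1$, and $Z$ is geometrically integral by hypothesis. As $\pi_*\OO_Z=\OO\oplus\OO(-m)$, its arithmetic genus is $m-1$. There are 0, 1 or 2 rational points above $t=\infty$, so Lemma~\ref{count} and Theorem~\ref{weil} give
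\[
|S(f)|\le 2(m-1)q^{1/2}+1\le (N-1)q^{1/2}+1\le Nq^{1/2}.\qedhere
\]
\end{proof}

\subsection{Irreducibility}
Call a polynomial $f$ as in \eqref{f} \emph{good} if there is some $\tau\in k$ such that $f+\tau$ has one double root and $n-2$ simple roots, while $f_2+\tau,\dots,f_r+\tau$ have only simple roots. Call it \emph{bad} otherwise.

\begin{prop}\label{irreducible}
If $f$ is good, then $H_f$ is irreducible in $k[t,y]$.
\end{prop}

\begin{proof}
Take $\tau$ as in the definition, let $\rho$ be the double root, and work over $K=k((z))$. By Hensel's lemma, the polynomials $f_i+\tau+z$ each split into distinct linear factors over $k[[z]]$, apart from one monic quadratic factor $h\equiv(x+\rho)^2\pmod z$ of $f+\tau+z$.

A root of $h$ in $K$ would have the form $\rho+zv$ with $v\in k[[z]]$. But $(x+\rho)^2$ divides $f+\tau$, so
\[
f(\rho+zv)+\tau+z\equiv z\not\equiv0\pmod{z^2}.
\]
Hence $h$ has no root in $K$. Its two roots are distinct: $f'\neq0$ because $f+\tau$ has a simple root, and a multiple root of $h$ would be a root of $f'$ and so would lie in $k$.

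Thus an automorphism over $K$ interchanges the two roots of $h$ and fixes all the other roots of the $f_i+\tau+z$. Since $\epsilon_1=1$, this permutation has $\chi=-1$. By \eqref{factor}, applied to $\tau+z$, it interchanges the two distinct roots of $H_f(\tau+z,y)$, so neither lies in $K$. Therefore $H_f$, which is monic and quadratic in $y$, has no factor $y+U(t)$ with $U\in k[t]$, and is irreducible.
\end{proof}

\subsection{Deduction of the theorem}
The next section proves the following.

\begin{prop}\label{bad}
There are at most $2rnq^{n-2}$ bad polynomials $f$.
\end{prop}

For good $f$ we have $|S(f)|\le Nq^{1/2}$, by Proposition~\ref{irreducible} and Corollary~\ref{line bound}. For bad $f$ we use $|S(f)|\le q$. Summing,
\begin{equation}\label{two terms}
|C(\alpha_1,\dots,\alpha_r;n)|\le r(n-1)q^{n-\frac12}+2rnq^{n-1}.
\end{equation}
If $q^{1/2}\ge 2n$, the last term is at most $rq^{n-\frac12}$, and \eqref{main eq} follows. If $q^{1/2}<2n$, then \eqref{main eq} follows from the trivial bound $q^n$, because $r\ge2$. This proves Theorem~\ref{main thm}, and with it \eqref{carmon}.

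\section{Bounding the number of bad polynomials}

\begin{proof}[Proof of Proposition~\ref{bad}]
Fix the coefficients $a_j$ with $3<j<n$ arbitrarily. We choose $a_3$, $a_1$ and $a_2$, in this order, excluding a few values at each step so that $f$ comes out good.

\emph{Choice of $a_3$.} We require the coefficient of $x^3$ in every $f_i$ to be non-zero. For $n>3$ this excludes at most $r$ values of $a_3$. For $n=3$ it is automatic, and there is nothing to choose. Every $f_i'$ is now non-constant.

\emph{Choice of $a_1$.} We require that $f'$ vanish at no root of the non-zero polynomial $\alpha_2\cdots\alpha_r$. The derivative $f'$ does not involve $a_2$, and its constant term is $a_1$. So this excludes at most $(r-1)(n-1)$ values of $a_1$.

All the derivatives $f_i'$ are now determined. Fix a root $\rho\in k$ of $f'$.

\emph{Choice of $a_2$.} Take $\tau=f(\rho)$, so that $\rho$ is a multiple root of $f+\tau$ for every $a_2$. The multiple roots of $f_i+\tau$ are the roots $\lambda\in k$ of $f_i'$ for which
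\begin{equation}\label{collision}
f_i(\lambda)+f(\rho)=0.
\end{equation}
There are at most $r(n-1)$ pairs $(i,\lambda)$ with $f_i'(\lambda)=0$, and they do not depend on $a_2$. We exclude at most one value of $a_2$ for each pair:
\begin{itemize}
\item If $\lambda\ne\rho$, then \eqref{collision} is a linear equation in $a_2$ with leading coefficient $\lambda^2+\rho^2=(\lambda+\rho)^2\ne0$. We exclude its solution.
\item If $\lambda=\rho$ and $i>1$, then \eqref{collision} reads $\alpha_i(\rho)=0$, which is false by the choice of $a_1$.
\item If $\lambda=\rho$ and $i=1$, expand $f+\tau$ in powers of $x+\rho$. The coefficient of $(x+\rho)^2$ is $a_2+c$, with $c$ independent of $a_2$. We exclude $a_2=c$.
\end{itemize}
For every remaining $a_2$, the root $\rho$ of $f+\tau$ is exactly double, and there is no other multiple root in any of the $r$ polynomials $f_i+\tau$. So $f$ is good.

The proportion of bad polynomials among the $q^{n-1}$ polynomials \eqref{f} is therefore at most
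\[
\frac{r+(r-1)(n-1)+r(n-1)}{q}\le\frac{2rn}{q}.\qedhere
\]
\end{proof}

\begin{remark}
For $n=2$ the derivative $f'$ is constant, so the first step fails. The restriction $n>2$ is needed: Carmon \cite[\S5]{Carmon} shows that for $n=2$ there may be no cancellation at all.
\end{remark}

\end{document}
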